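\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\,{\rm GeV}}

\title{Finite pseudo-Nambu-Goldstone inflation at low scales\\ with compact $Z_N$ waterfall fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a hybrid inflation model in which the inflaton and $N$ waterfall fields are all pseudo-Nambu-Goldstone bosons, with couplings related by a $Z_N$ symmetry. For $N>2$, we show that the inflaton potential is free of ultraviolet divergences to all loop orders. The waterfall masses, which are quadratically sensitive to the cutoff in earlier $Z_N$ models, receive no additive quadratic divergence. In a $Z_4$ model with softly split waterfall masses, the finite Coleman-Weinberg potential alone drives inflation and gives a red spectrum. The decay constant is $f\sim(H_IM_P^2)^{1/3}$ instead of $10^6H_I$. As a result, for any Hubble scale $H_I\lesssim10^8\GeV$, the parameters are technically natural and all field values lie below one sub-Planckian cutoff. We give a reheating sector that works down to $H_I=10^{-6}\GeV$, thirteen orders of magnitude below the lowest natural scale found with twin waterfall fields. The waterfall is completed within one efolding, and domain walls are produced neither at its onset nor by thermal symmetry restoration.
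\end{abstract}

\section{Introduction}

Slow-roll inflation accounts for the nearly scale-invariant spectrum of the Cosmic Microwave Background (CMB), with a spectral index measured to be $n_s\simeq0.965$ by Planck \cite{Planck} and $n_s\simeq0.974$ when ACT and large-scale structure data are added \cite{ACT}. The energy scale of inflation remains unknown. The absence of primordial $B$-modes \cite{keck} bounds the Hubble scale $H_I$ from above, while the only firm lower bound comes from Big Bang Nucleosynthesis (BBN).

Hybrid inflation \cite{hybrid} is well suited to low scales, because the vacuum energy is stored in a waterfall field and the inflaton serves only as a clock. However, the coupling between them generates an inflaton potential at loop level, even if the inflaton is a pseudo-Nambu-Goldstone boson (pNGB) \cite{natural}. The quadratic divergence can be removed by collective symmetry breaking \cite{pseudo,little} or by a twin symmetry between two waterfall fields \cite{twin,LM2}. Recently, Lee and Menkara \cite{LM} introduced $N$ waterfall fields with a $Z_N$ symmetry, in the spirit of refs.~\cite{HillRoss,hook}, and showed that the one-loop logarithmic divergence also cancels for $N>2$.

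Two problems remain in these models. First, the waterfall masses receive quadratic divergences from their quartic couplings, as noted in ref.~\cite{LM}. Second, the finite loop corrections limit the waterfall mass to about $10^3H_I$. The vacuum expectation value (VEV) of the waterfall field then exceeds $10^{-3}M_P$ however small $H_I$ is, as in Lyth's analysis of the original model \cite{Lyth}, whereas the cutoff of the inflaton sector is only about $10^7H_I$. Deshpande, Kumar and Sundrum \cite{twin} required natural parameters, with masses and field values below sub-Planckian cutoffs, and reached $H_I\sim10^7\GeV$. To our knowledge, this is the lowest scale at which these requirements have been met in four dimensions without supersymmetry.

Other approaches use supersymmetry \cite{RossGerman}, a warped extra dimension \cite{warped}, or a potential barrier with a waterfall mass whose smallness is left unexplained \cite{barrier}. The idea of a pNGB waterfall field is not new either. It appears in ref.~\cite{little}, together with radiatively generated inflaton potentials, and in the two-axion models of refs.~\cite{harmonic,QCDhybrid}.

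In this article, we combine compact waterfall fields with the $Z_N$ couplings of ref.~\cite{LM} and solve both problems. For a compact field, the quartic coupling is proportional to the squared mass and vanishes with it. The waterfall field can therefore be naturally light during inflation and much heavier in the vacuum. We first derive a selection rule that controls the whole scalar potential to all loop orders. We then show that in a $Z_4$ model no tree-level inflaton potential is needed, and that the requirements of ref.~\cite{twin} are met with a single cutoff for every $H_I\lesssim10^8\GeV$. Finally, we follow the waterfall transition and reheating. The price is that the inflationary valley covers only a small part of the inflaton circle. We assume that the fields start in this valley, but their position within it needs no tuning.

\section{The setup}

We consider an inflaton $\phi$ and $N>2$ waterfall fields $\chi_k$, described by the angles $\theta=\phi/f$ and $\vartheta_k=\chi_k/F$, with $k$ defined modulo $N$. The decay constants $f$ and $F$ are of the same order, and the cutoff is $M_*\sim4\pi f$. The Lagrangian is ${\cal L}={\cal L}_0-V$. Here, ${\cal L}_0$ contains the canonical kinetic terms and any interactions, including those with gravity and other fields, that are invariant under
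\begin{itemize}
\item[(i)] independent shifts of $\phi$ and of each $\chi_k$;
\item[(ii)] the cyclic permutation $\chi_k\to\chi_{k+1}$;
\item[(iii)] $\phi\to-\phi$;
\item[(iv)] $\chi_k\to-\chi_k$ for all $k$ at once.
\end{itemize}
The shift symmetries are broken only by the potential,
\be
V=V_0+F^2\sum_{k=1}^Nm^2_{\chi,k}(\phi)\,(1-\cos\vartheta_k),\qquad
m^2_{\chi,k}(\phi)=m_k^2-\mu^2\cos(\theta+\xi_k), \label{pot}
\ee
with $\xi_k=2\pi k/N$. A renormalizable origin for eq.~(\ref{pot}) is given in the Appendix.

For equal $m_k^2$, the potential is invariant under the $Z_N$ symmetry $\chi_k\to\chi_{k+1}$, $\theta\to\theta+2\pi/N$, and its terms quadratic in $\chi_k$ are those of ref.~\cite{LM} without mass mixing. We allow the $m_k^2$ to break $Z_N$ softly, subject to
\be
\sum_{k=1}^Nm_k^2\,e^{i\xi_k}=0. \label{cond}
\ee
For even $N$, this condition is enforced by an unbroken $Z_2$ subgroup, which sets $m_{k+N/2}=m_k$. Since $\sum_ke^{i\xi_k}=\sum_ke^{2i\xi_k}=0$ for $N>2$, we obtain the sum rules
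\be
\sum_km^2_{\chi,k}=\sum_km_k^2,\qquad \sum_km^4_{\chi,k}=\sum_km_k^4+\frac N2\mu^4. \label{sums}
\ee

\subsection{Tree-level effective potential for the inflaton}

At fixed $\phi$, the potential is minimized at $\vartheta_k=0$ if $m^2_{\chi,k}>0$, and at $\vartheta_k=\pi$ if $m^2_{\chi,k}<0$. Integrating out the waterfall fields gives
\be
V_{\rm eff}(\phi)=V_0+2F^2\sum_k\min\big(0,\,m^2_{\chi,k}(\phi)\big). \label{Veff}
\ee
Following ref.~\cite{LM}, we call the region where all $m^2_{\chi,k}$ are positive Configuration I, and the region where one of them is negative Configuration II. The tree-level potential is exactly flat in Configuration I.

It is useful to compare this with a waterfall field stabilized by a quartic term $\frac14\lambda\chi^4$. If its VEV $v_\chi$ is below the cutoff, its squared mass is corrected by $\lambda M_*^2/16\pi^2\gtrsim\lambda v_\chi^2/16\pi^2$. Its mass during inflation then cannot be naturally much smaller than its mass in the vacuum. In eq.~(\ref{pot}), the quartic coupling is $\lambda=-m^2_{\chi,k}(\phi)/6F^2$, so this obstruction is absent.

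\subsection{Loop corrections to all orders}\label{sec:all}

Up to a constant, the potential can be written as
\be
V=-\frac{F^2}2\sum_k\Big(a_k\,e^{i\vartheta_k}+b_k^+e^{i(\vartheta_k+\theta)}+b_k^-e^{i(\vartheta_k-\theta)}\Big)+{\rm h.c.},
\ee
with $a_k=m_k^2$ and $b_k^\pm=-\frac12\mu^2e^{\pm i\xi_k}$. We treat $a_k$ and $b_k^\pm$ as spurions for the symmetries (i)--(iv). They all have mass dimension two, and we denote their largest magnitude by $s$.

Counterterms and threshold corrections at the scale $M_*$ are local and polynomial in the spurions. By dimensional analysis \cite{NDA}, a term of order $n$ in the potential has the size
\be
V^{(n)}\sim F^2M_*^2\Big(\frac{s}{M_*^2}\Big)^n, \label{power}
\ee
times logarithms and a function of $M_*/4\pi f$ that collects all loop orders. At fixed $M_*/f$, the terms with $n=1$ are quadratically divergent, those with $n=2$ are logarithmically divergent, and those with $n\geq3$ vanish as $M_*\to\infty$. We consider them in turn.

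For $n=1$, the shift symmetries require each spurion to multiply the same exponential as at tree level. Its coefficient is independent of $k$ by (ii), is the same for $b_k^+$ and $b_k^-$ by (iii), and is real by (iii) and (iv). Therefore, the entire effect is
\be
m_k^2\to Z_a\,m_k^2,\qquad \mu^2\to Z_b\,\mu^2. \label{mult}
\ee
This preserves eqs.~(\ref{pot}) and (\ref{cond}), as well as any hierarchy among the $m_k^2$. As a check, the one-loop term $(M_*^2/32\pi^2)\,{\rm tr}\,V''$ gives
\be
Z_a=1-\frac{M_*^2}{32\pi^2F^2},\qquad Z_b=1-\frac{M_*^2}{32\pi^2}\Big(\frac1{F^2}+\frac1{f^2}\Big). \label{Z}
\ee
From now on, $m_k^2$ and $\mu^2$ are the renormalized parameters.

For $n=2$, we set $\chi_k=0$ and collect the terms that depend on $\theta$. The shift symmetry of $\phi$ allows only the harmonics $e^{\pm i\theta}$ and $e^{\pm2i\theta}$. The coefficient of $e^{2i\theta}$ is built from $b^+_kb^+_l$, $b^+_kb^{-*}_l$ and $b^{-*}_kb^{-*}_l$, all of which equal $\frac14\mu^4e^{i(\xi_k+\xi_l)}$. The coefficient of $e^{i\theta}$ is built from $b_k^+$ or $b_k^{-*}$, multiplied by $a_l$ or $a_l^*$. By (ii), the numerical factors $C_{k-l}$ and $D_{k-l}$ of these products depend only on $k-l$. Hence, the two coefficients are
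\begin{align}
\mu^4\sum_{k,l}C_{k-l}\,e^{i(\xi_k+\xi_l)}&=\mu^4\Big(\sum_jC_je^{i\xi_j}\Big)\sum_le^{2i\xi_l}=0, \label{sel1}\\
\mu^2\sum_{k,l}D_{k-l}\,e^{i\xi_k}m_l^2&=\mu^2\Big(\sum_jD_je^{i\xi_j}\Big)\sum_lm_l^2e^{i\xi_l}=0, \label{sel2}
\end{align}
where we used $N>2$ and eq.~(\ref{cond}), respectively. Moreover, terms linear in $\chi_k$ are forbidden by (iv), so the valley stays at $\chi_k=0$.

As a result, to all loop orders, the ultraviolet (UV) physics enters the inflaton potential in Configuration I only at $n\geq3$, and it enters the waterfall masses additively only at $n\geq2$:
\be
\delta_{\rm UV}V(\phi)\sim\frac{F^2s^3}{M_*^4},\qquad \delta_{\rm UV}m^2_{\chi,k}\sim\frac{s^2}{M_*^2}. \label{main}
\ee
Thus, the inflaton potential is finite, and the waterfall masses have no additive quadratic divergence. The cancellations (\ref{sel1}) and (\ref{sel2}) are exact, while the sizes in eq.~(\ref{main}) follow from the power counting (\ref{power}).

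Operators with derivatives do not change this conclusion. When inserted in loops, their divergent parts are again local terms of the form just classified, and their finite parts are suppressed by powers of $s/M_*^2$. Couplings to the curvature obey the same selection rules.

\subsection{One-loop Coleman-Weinberg potential for the inflaton}

In Configuration I, the one-loop potential is
\be
V_{\rm CW}=\frac1{64\pi^2}\sum_km^4_{\chi,k}\Big(\ln\frac{m^2_{\chi,k}}{Q^2}-\frac32\Big).
\ee
Due to eq.~(\ref{sums}), its slope is independent of the renormalization scale $Q$:
\be
V'_{\rm CW}=\frac1{32\pi^2}\sum_k\frac{dm^2_{\chi,k}}{d\phi}\,m^2_{\chi,k}\ln m^2_{\chi,k}. \label{slope}
\ee
The cubic vertices of the theory are at most of order $g\equiv\mu^2/f$, and the quartic vertices are of order $s/f^2$. Up to logarithms, each additional loop therefore costs a factor $g^2/16\pi^2m^2_{\chi,k}$, evaluated with the lightest waterfall mass, or a factor $s/16\pi^2f^2$.

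\section{Phases for the waterfall transition}

For $N=3$, eq.~(\ref{cond}) forces all the $m_k^2$ to be equal. The smallest model that admits both light and heavy waterfall fields has $N=4$, and we adopt it from now on.

\subsection{The $Z_4$ model}

We take $m_1=m_3=m$ and $m_2=m_4=M$, with
\be
m^2\ll\mu^2<M^2,\qquad M\sim\mu .
\ee
The effective masses are
\be
m^2_{\chi,1}=m^2+\mu^2\sin\theta,\quad m^2_{\chi,3}=m^2-\mu^2\sin\theta,\quad
m^2_{\chi,2}=M^2+\mu^2\cos\theta,\quad m^2_{\chi,4}=M^2-\mu^2\cos\theta. \label{masses}
\ee
The light pair is a twin pair as in ref.~\cite{twin}. The heavy pair is never tachyonic, and its role is to make the inflaton potential finite.

Configuration I is the region $|\sin\theta|<m^2/\mu^2$. Around $\theta=0$, it is the interval
\be
|\phi|<\phi_c\simeq\frac{m^2}{g}\ll f.
\ee
We take $\phi>0$, so $\chi_3$ becomes tachyonic at $\phi_c$. In Configuration II, eq.~(\ref{Veff}) gives $V_{\rm eff}=V_0-2F^2(\mu^2\sin\theta-m^2)$, which decreases monotonically up to $\theta=\pi/2$. The only minimum with $0<\theta<\pi$ is thus at $\theta=\pi/2$ and $\vartheta_3=\pi$, with the other waterfall fields at the origin. Setting the cosmological constant to zero there, we get
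\be
V_0=3H_I^2M_P^2=2F^2(\mu^2-m^2)\simeq2g\,fF^2. \label{V0}
\ee
The vacuum energy is set by $\mu$, whereas the end point of inflation is set by $m$.

\subsection{A small phase for the light fields}\label{sec:phase}

The field $\chi_3$ can reach $\vartheta_3=\pi$ from either side, which would leave domain walls. As in refs.~\cite{twin,harmonic,bias}, we select one direction by a small explicit breaking. We replace $m^2\cos\vartheta_k$ by $m^2\cos(\vartheta_k-\delta)$ for $k=1,3$. This adds $-J(\chi_1+\chi_3)$ to the potential, with $J=m^2F\delta$.

The phase is technically natural, because it is the only parameter that breaks (iv). It keeps $a_1=a_3$, so eq.~(\ref{sel2}) still holds. In Configuration I, the light fields move to $\chi_k=J/m^2_{\chi,k}$ and generate
\be
V_\delta=-\frac{J^2}{m^2(1-x^2)},\qquad x\equiv\frac{\mu^2\sin\theta}{m^2}\simeq\frac{\phi}{\phi_c}. \label{Vdelta}
\ee
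We will see that $V_\delta$ is negligible at CMB scales.

\section{Hybrid natural inflation from loop corrections}

\subsection{Inflationary predictions}

We define
\be
h(x)=\frac{(1+x)\ln(1+x)-(1-x)\ln(1-x)}{2x}=1-\sum_{n\geq1}\frac{x^{2n}}{2n(2n+1)}.
\ee
It satisfies $h(1)=\ln2$, $\;0\leq1-h(x)\leq(1-\ln2)x^2$, and $(xh)'=1+\frac12\ln(1-x^2)$. From eq.~(\ref{masses}), we have
\be
m^2_{\chi,1}\ln m^2_{\chi,1}-m^2_{\chi,3}\ln m^2_{\chi,3}=2\mu^2\sin\theta\,\big[\ln m^2+h(x)\big],
\ee
and similarly for the heavy pair. Then, eq.~(\ref{slope}) becomes
\be
V'_{\rm CW}=-\frac{\mu^4\sin\theta\cos\theta}{16\pi^2f}\bigg[\ln\frac{M^2}{m^2}+h\Big(\frac{\mu^2\cos\theta}{M^2}\Big)-h(x)\bigg]. \label{exact}
\ee
The bracket is positive for $M^2\gg m^2$. Thus, the loops create a hilltop at $\phi=0$ and push the inflaton toward the waterfall. The slope remains finite at $x=1$.

Neglecting relative corrections of order $\phi_c^2/f^2$, we obtain
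\be
V'_{\rm CW}=-3\eta_0H_I^2\,\phi\,\Big[1+\frac{1-h(x)}L\Big],\qquad
\eta=\frac{V''_{\rm CW}}{3H_I^2}=-\eta_0\Big[1-\frac{\ln(1-x^2)}{2L}\Big], \label{eta}
\ee
with
\be
\eta_0=\frac{g^2L}{48\pi^2H_I^2},\qquad L=\ln\frac{M^2}{m^2}+h\Big(\frac{\mu^2}{M^2}\Big)-1. \label{eta0}
\ee
We note that $L$ depends only on physical masses. The number of efoldings from the horizon exit at $x_*$ is
\be
N_e=\frac1{\eta_0}\int_{x_*}^1\frac{dx}{x\,[1+(1-h)/L]},\qquad{\rm so}\qquad
0\leq\ln\frac1{x_*}-\eta_0N_e\leq\frac{1-\ln2}{2L}. \label{Ne}
\ee
The slow-roll parameter $\epsilon\sim\eta_0^2\phi^2/M_P^2$ is negligible. At leading order in slow roll, the spectral index, its running and the amplitude are
\be
n_s=1+2\eta_*,\qquad \frac{dn_s}{d\ln k}\simeq-\frac{2\eta_0^2}L\,\frac{x_*^2}{1-x_*^2},\qquad
A_s=\frac{9H_I^6}{4\pi^2V'^2_{\rm CW}}\simeq\frac{H_I^2}{4\pi^2\eta_0^2\phi_*^2}. \label{obs}
\ee
The tilt is always red. The observed $n_s$ and $A_s$ fix $\eta_0\simeq(1-n_s)/2$ and
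\be
\frac g{H_I}=\sqrt{\frac{48\pi^2\eta_0}L},\qquad
\frac{m^2}{H_I^2}\simeq\sqrt{\frac{12}{A_s\eta_0L}}\;e^{\eta_0N_e},\qquad
f=\Big(\frac{3H_I^2M_P^2}{2g}\,\frac{f^2}{F^2}\Big)^{1/3}, \label{fix}
\ee
where the last relation is eq.~(\ref{V0}).

In Table~\ref{tab}, we give three benchmark points, found by iterating eqs.~(\ref{eta})--(\ref{fix}) together with eqs.~(\ref{TRH}) and (\ref{NeRH}) below. The horizon exit occurs between one half and two thirds of the way to $\phi_c$, so the inflaton need not start close to the hilltop of the valley. A change of about ten percent in $g/H_I$ covers the values of $n_s$ preferred by Planck and by ACT. The running is negative and of order $10^{-5}$, and the tensor modes are unobservable.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\hline
$H_I$ [GeV] & $10^7$ & $1$ & $10^{-6}$\\ \hline
$f$ [GeV] & $2.6\times10^{14}$ & $1.5\times10^{12}$ & $1.6\times10^{10}$\\
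$\mu$ [GeV] & $5.7\times10^{10}$ & $1.0\times10^6$ & $93$\\
$m/H_I$ & $760$ & $520$ & $430$\\
$g/H_I$ & $1.25$ & $0.67$ & $0.53$\\
$L$ & $4.4$ & $15.5$ & $24.9$\\
$\phi_c/H_I$ & $4.6\times10^5$ & $4.0\times10^5$ & $3.5\times10^5$\\
$x_*$ & $0.52$ & $0.59$ & $0.66$\\
$N_e$ & $44.3$ & $35.1$ & $27.5$\\
$\omega/H_I$ & $21$ & $16$ & $14$\\
$T_{\rm RH}$ [GeV] & $1.6\times10^7$ & $2\times10^2$ & $0.02$\\ \hline
\end{tabular}
\caption{Benchmark points with $n_s=0.970$, $A_s=2.1\times10^{-9}$, $F=2f$ and $M^2=1.5\mu^2$. The waterfall rate $\omega$ is defined in eq.~(\ref{omega}), and the reheating coupling of section~\ref{sec:RH} is $c=10^{-2}$.}
\label{tab}
\end{table}

\subsection{Naturalness and the hierarchy of scales}

Since $g\sim H_I$, eq.~(\ref{fix}) gives
\be
f\sim(H_IM_P^2)^{1/3},\qquad \mu\sim(H_I^2M_P)^{1/3},\qquad H_I\ll m\ll\mu\ll V_0^{1/4}\ll f\ll M_P. \label{hier}
\ee
The assumption $\phi_c\ll f$ holds for $H_I\lesssim10^8\GeV$, where $\phi_c/f\lesssim0.04$. The largest field value is $\pi F$, which is below $M_*=4\pi f$ for $F=2f$. All masses, field values and energy densities are thus below one sub-Planckian cutoff.

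We now insert $s\sim\mu^2$ in eq.~(\ref{main}). The additive correction to the light waterfall mass is $\delta m^2\sim g^2/16\pi^2$. The UV correction to the slope is $\delta V'\sim g^3/(16\pi^2)^2$, to be compared with $|V'_{\rm CW}|\sim gm^2L/16\pi^2$. Up to logarithms, both relative corrections, as well as the higher loops at low momenta, are controlled by
\be
\frac{g^2}{16\pi^2m^2}\sim\frac{\eta_0^{3/2}\sqrt{A_s}}{\sqrt L}\sim10^{-8}. \label{small}
\ee
This number is fixed by the CMB and does not grow as $H_I$ is lowered. Corrections from the de Sitter curvature are of relative order $H_I^2/m^2\lesssim10^{-5}$. Therefore, naturalness places no lower bound on $H_I$.

For comparison, the models of ref.~\cite{LM} have a tree-level potential $\Lambda^4\cos(N\phi/f)$, with $f\simeq10^6H_I$ and $N\Lambda^2/f\simeq0.2H_I$. The loops are kept small by $\mu^2\lesssim4\sqrt2\pi\Lambda^2$ for $N=2$, and by $\mu^2\lesssim\Lambda^2$ for $N>2$. Then, $\mu\lesssim1.5\times10^3H_I$, and the waterfall VEV satisfies
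\be
v_\chi>\frac{2\sqrt3\,M_PH_I}{\mu}\gtrsim2\times10^{-3}M_P.
\ee
This is above the cutoff $4\pi f$ whenever $H_I\lesssim10^8\GeV$, which is the range covered by our model. At $H_I=10^{-6}\GeV$, our waterfall VEV is $\pi F\simeq4\times10^{-8}M_P$. Lyth's bound \cite{Lyth} does not apply, because it assumes that the same waterfall mass governs both the loop corrections and the vacuum energy.

\subsection{The end of inflation}\label{sec:end}

The waterfall begins with small masses, so we need to check that it is fast. We write $\chi=\chi_3$ and $y=\phi-\phi_c$. For $|y|\ll f$ and $|\chi|\ll F$, the homogeneous equations are
\be
\ddot\chi+3H_I\dot\chi=gy\chi+J,\qquad \ddot y+3H_I\dot y=3H_I\dot\phi_c+\frac12g\chi^2. \label{eom}
\ee
Here, $\dot\phi_c$ is the slow-roll velocity at $\phi_c$, and we hold the loop-induced force at its value there. The amplified fluctuations of $\chi$ only add to this force. The characteristic rate is
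\be
\omega=(g\dot\phi_c)^{1/3}\simeq(\eta_0H_Im^2)^{1/3},\qquad 13H_I<\omega<30g, \label{omega}
\ee
where the inequalities hold throughout the range of Table~\ref{tab}. We define $\tau=\omega(t-t_c)$, where $t_c$ is the time at which $y=0$.

For definiteness, we choose $J=2\omega^3$, or $\delta\simeq2\eta_0H_I/F$. From eq.~(\ref{Vdelta}), we then find
\be
\frac{V'_\delta}{V'_{\rm CW}}\simeq\frac{8\eta_0\,g}{3\phi_c\,(1-x^2)^2}\lesssim\frac{10^{-7}}{(1-x^2)^2},
\ee
so the CMB predictions are unchanged. They would also be unchanged for a phase a hundred times larger.

\paragraph{The direction of the waterfall.}
For $\tau\leq2$, we neglect the expansion and the backreaction of $\chi$, so $gy=\omega^2\tau$. The backreaction changes $gy$ by about ten percent or less at $\tau=2$. The mean field that matches $J/m^2_{\chi,3}$ at early times, and the vacuum mode functions with momentum $p$ \cite{CPR}, are
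\be
\bar\chi=2\pi\omega\,{\rm Hi}(\tau),\qquad |u_p|^2=\frac\pi{2\omega}\,{\cal A}\Big(\tau-\frac{p^2}{\omega^2}\Big),\qquad {\cal A}\equiv{\rm Ai}^2+{\rm Bi}^2.
\ee
Here, Hi is the Scorer function, which obeys ${\rm Hi}''-\tau\,{\rm Hi}=1/\pi$. The function ${\cal A}$ is increasing, with ${\cal A}(1)=1.48$ and ${\cal A}(2)=10.9$, and ${\rm Hi}(2)=3.13$ \cite{DLMF}. At $\tau=2$, the variance of the unstable modes is bounded by splitting the integral at $q=p/\omega=1$:
\be
\sigma^2=\frac{\omega^2}{4\pi}\int_0^{\sqrt2}dq\,q^2{\cal A}(2-q^2)\leq\frac{\omega^2}{12\pi}\Big[{\cal A}(2)+(2^{3/2}-1){\cal A}(1)\Big]<(0.61\,\omega)^2.
\ee
Since $\bar\chi=19.7\,\omega$, we get $\bar\chi/\sigma>32$. The Gaussian probability for $\chi<0$ in one correlation volume is then below $e^{-500}$. The observable universe contains about $(\omega/H_I)^3e^{3(N_e+7)}<e^{175}$ such volumes, so the waterfall starts in the same direction everywhere. The later nonlinear terms in eq.~(\ref{eom}) can only increase $\chi$, even with gradients included. This is because they are positive for $y,\chi>0$, and the retarded propagator of a massless field is non-negative.

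\paragraph{The duration of the waterfall.}
We now use eq.~(\ref{eom}) with the friction and the backreaction kept. At $t_c$, both $\chi$ and $\dot\chi$ are positive. For $t>t_c$, the second equation gives $\dot y\geq\dot\phi_c$, so $gy\geq\omega^2\tau$. For $\tau\leq4$, the first equation gives
\be
\dot\chi\geq\kappa\int_{t_c}^tdt'\,(gy\chi+J),\qquad \kappa=e^{-12H_I/\omega}>0.39.
\ee
Iterating twice, we obtain
\be
\dot\chi\geq2\omega^2\Big(\kappa\tau+\frac{\kappa^2\tau^4}8\Big),\qquad \chi\geq2\omega\Big(\frac{\kappa\tau^2}2+\frac{\kappa^2\tau^5}{40}\Big).
\ee
Thus, at $\tau=4$, we have $\chi>14\omega$, $\dot\chi>12\omega^2$, $y\geq4\omega^2/g$ and $\dot y\geq\omega^3/g$.

For $\tau\geq4$, we compare the solution with a runaway of the kind familiar from cubic potentials \cite{FKL},
\be
y_-=\frac9{g\,(t_0-t)^2},\qquad \chi_-=\sqrt2\,y_-,\qquad t_0=t_c+\frac{10}\omega .
\ee
Since $6[1+H_I(t_0-t)]\leq6(1+6/13)<9$, these functions satisfy
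\be
\ddot\chi_-+3H_I\dot\chi_-<gy_-\chi_-,\qquad \ddot y_-+3H_I\dot y_-<\frac12g\chi_-^2.
\ee
At $\tau=4$, using $\omega<30g$, they obey $\chi_-<11\omega$, $\dot\chi_-<4\omega^2$, $y_-=\omega^2/4g$ and $\dot y_-=\omega^3/12g$. All four values lie below those of the true solution. The right-hand sides of eq.~(\ref{eom}) increase with $y$ and $\chi$, so $y>y_-$ and $\chi>\chi_-$ at all later times. As $y_-$ diverges at $t_0$, the fields reach values of order $f$ within
\be
\Delta N_e<\frac{10H_I}\omega<0.8 .
\ee

\paragraph{Trapping in the vacuum.}
During this fall, Hubble friction removes an energy density of order $V_0H_I/\mu\sim\mu^3f$. On the boundary of the cell $0<\theta<\pi$, $0<\vartheta_3<2\pi$, eq.~(\ref{pot}) gives $V\geq V_0$, up to corrections of order $\mu^4\ll\mu^3f$. The homogeneous fields therefore cannot leave this cell or return to the inflationary valley. They oscillate at a frequency of order $\mu\gg H_I$ around the only minimum in the cell, and inflation is over.

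\section{Reheating and domain walls}

\subsection{The vacuum structure}

At $\theta=\pi/2$ and $\vartheta_3=\pi$, the squared masses are
\be
m_\phi^2=\frac{2F^2}{f^2}\mu^2,\qquad m^2_{\chi_1}=\mu^2+m^2,\qquad m^2_{\chi_3}=\mu^2-m^2,\qquad m^2_{\chi_2}=m^2_{\chi_4}=M^2.
\ee
They are all of order $\mu$, so no light modulus is left. The inflaton fluctuation $\varphi$ has the coupling $V\supset-\frac12g\varphi(\chi_2^2-\chi_4^2)$. For the parameters of Table~\ref{tab}, $m_\phi>2M$, and the inflaton decays into the heavy waterfall fields at the rate
\be
\Gamma_\phi=\frac{g^2}{16\pi m_\phi}\sqrt{1-\frac{4M^2}{m_\phi^2}}\simeq3.5\times10^{-3}\,\frac{\mu^3}{f^2}.
\ee

\subsection{Reheating}\label{sec:RH}

A Higgs portal would break the shift symmetries of the waterfall fields. Instead, we add four identical sets of Dirac fermions $\psi_k$, charged only under hypercharge, with
\be
{\cal L}_\psi=-m_\psi\sum_k\bar\psi_k\,e^{i\gamma_5\vartheta_k}\psi_k .
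\ee
A shift of $\vartheta_k$ is undone by a chiral rotation, whose Abelian anomaly is a total derivative, and (iv) acts as CP.\footnote{The Standard Model breaks CP in perturbation theory only through the Jarlskog invariant of the Yukawa matrices, which is below $10^{-20}$ and enters at high loop order. This is negligible compared with $\delta\gtrsim10^{-18}$.} So ${\cal L}_\psi$ belongs to ${\cal L}_0$, and section~\ref{sec:all} applies. We take $m_\psi\sim10^3\mu$. Integrating out the fermions gives
\be
{\cal L}=\frac c{4F}\sum_k\chi_k\,B_{\mu\nu}\tilde B^{\mu\nu},\qquad c=\frac{\alpha_Y}\pi\sum Y^2, \label{cBB}
\ee
where the last sum runs over one set, so $c\simeq10^{-2}$ for $\sum Y^2=3$.

The combination $\chi_2-\chi_4$ does not appear in eq.~(\ref{cBB}), and it would be stable if $\chi_2$ and $\chi_4$ were exactly degenerate. We therefore include a small splitting, $\Delta=m_2^2-m_4^2\sim10^2H_I^2$. It violates eq.~(\ref{cond}) and brings back a logarithmic divergence proportional to $\Delta\mu^2$. However, this changes the slope (\ref{exact}) only by a relative amount of order $\Delta/m^2\lesssim10^{-3}$.

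The gauge loops also induce a kinetic mixing among the $\chi_k$, $\zeta\sim c^2m_\psi^2/16\pi^2F^2$. Since $\zeta\mu^2\lesssim H_I^2$ is much smaller than the splittings $\Delta$ and $2m^2$, the $\chi_k$ are the mass eigenstates to a good approximation. Each of them decays with
\be
\Gamma_k=\frac{c^2m^3_{\chi_k}}{64\pi F^2},
\ee
with an extra factor $\cos^4\theta_W$ if only the diphoton channel is open. The slowest decays are those of $\chi_1$ and $\chi_3$, so the reheating temperature is
\be
T_{\rm RH}=\Big(\frac{90}{\pi^2g_{\rm RH}}\Big)^{1/4}\sqrt{\Gamma_3M_P}\sim2\times10^{-2}\,c\,\mu, \label{TRH}
\ee
where $g_{\rm RH}$ counts the relativistic degrees of freedom. For matter-like oscillations and the pivot scale $0.05\,{\rm Mpc}^{-1}$, the number of efoldings is \cite{Planck}
\be
N_e\simeq61.6+\frac13\ln\frac{H_IT_{\rm RH}}{M_P^2}. \label{NeRH}
\ee
The radiation density never exceeds about $V_0\Gamma_k/H_I$, which corresponds to a temperature of a few times $\mu$ or less. The fermions $\psi_k$ are thus not produced. The benchmark with $H_I=10^{-6}\GeV$ satisfies the bound $T_{\rm RH}\gtrsim5\,{\rm MeV}$ \cite{BBN}, which is reached at $H_I\sim10^{-7}\GeV$. This lower limit comes from the reheating sector alone.

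\subsection{Domain walls}

The sign of $\phi$ is made uniform by inflation, and the direction of $\chi_3$ is uniform by section~\ref{sec:end}. Hence, no walls form at the onset of the waterfall.

The symmetries are not restored thermally either. The leading thermal potential is $(T^2/24)\,{\rm tr}\,V''$. As in eq.~(\ref{Z}), it only rescales $m_k^2$ and $\mu^2$, by relative amounts of order $T^2/f^2$. Energy conservation gives $T^4\lesssim V_0$, so $T^2/f^2\lesssim\mu/f\ll1$ even for instantaneous reheating. In contrast to ref.~\cite{LM}, no upper bound on the maximum temperature is needed.

We have not followed the fragmentation of the oscillating fields. It could carry localized regions over the ridges of the potential, as in hilltop inflation \cite{crossing}. We expect such regions to collapse, but confirming this requires a lattice study.

\section{Conclusions}

We presented a model of pNGB hybrid inflation in which the $Z_N$ waterfall fields are themselves pNGBs. For $N>2$, we showed that the inflaton potential is finite to all loop orders and that the only quadratic divergences rescale the tree-level parameters. This extends the one-loop result of ref.~\cite{LM} to all orders and to the waterfall sector.

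In the $Z_4$ model, the inflaton potential is entirely calculable and gives a red spectrum. The natural hierarchy between the waterfall masses during and after inflation leads to $f\sim(H_IM_P^2)^{1/3}$. The model is then technically natural and below a single cutoff for any $H_I\lesssim10^8\GeV$, with successful reheating down to $10^{-6}\GeV$.

We assumed that the fields start in the inflationary valley, which covers a fraction of order $\phi_c/f$ of the inflaton circle. As in the earlier models, the cosmological constant is tuned, and we did not address the stability of $f$ against physics above the cutoff. The nonlinear stage of preheating and baryogenesis at the lowest scales are left for future work.

\appendix
\section{A renormalizable completion}

We introduce complex scalars $\Phi$ and $X_k$, with
\be
V_{\rm UV}=\lambda_\Phi\Big(|\Phi|^2-\frac{f^2}2\Big)^2+\lambda_X\sum_k\Big(|X_k|^2-\frac{F^2}2\Big)^2
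-\sum_k\Big[\sqrt2Fm_k^2-\frac{2F\mu^2}f\,{\rm Re}\big(e^{i\xi_k}\Phi\big)\Big]{\rm Re}\,X_k,
\ee
together with any mixed quartic couplings allowed by (i)--(iv). Setting $\Phi=fe^{i\theta}/\sqrt2$ and $X_k=Fe^{i\vartheta_k}/\sqrt2$ gives eq.~(\ref{pot}) up to a constant.

The $U(1)$ symmetries are broken only by linear and bilinear terms, so the usual power counting for soft breaking applies \cite{Symanzik}. The linear terms do not enter one-particle irreducible graphs. A graph with $E$ external scalars and $p$ insertions of the bilinear term has the degree of divergence $4-E-2p$. For $p=1$, the $U(1)$ charges require $E\geq2$, and the only divergence is a logarithmic renormalization of the bilinear term itself. For $p\geq2$, only the vacuum energy can diverge. Therefore, no new symmetry-breaking counterterm is needed at any order.

This model also illustrates eq.~(\ref{main}). Without mixed quartic couplings, integrating out the radial modes at tree level gives
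\be
V^{(2)}=-\frac1{4\lambda_X}\sum_km^4_{\chi,k}\cos^2\vartheta_k-\frac{F^4\mu^4}{4\lambda_\Phi f^4}\Big[\sum_k\cos(\theta+\xi_k)\cos\vartheta_k\Big]^2.
\ee
At $\chi_k=0$, the second term vanishes and the first is constant by eq.~(\ref{sums}). The waterfall masses shift by $m^4_{\chi,k}/2\lambda_XF^2$, as expected. For $N=2$, the first term would instead contain $-\mu^4\cos^2\theta/2\lambda_X$, which would dominate the Coleman-Weinberg potential. The condition $N>2$ is thus what makes the predictions independent of the completion.

Finally, a Planck-suppressed operator of dimension $d$ that breaks the $U(1)$ symmetries induces a force of order $f^{d-1}/M_P^{d-4}$. This should be compared with $|V'_{\rm CW}|\sim J\sim10^4H_I^3$, where $H_I\sim f^3/M_P^2$. The ratio scales as $10^{-4}(f/M_P)^{d-10}$, so operators with $d>10$ are harmless for every $H_I$. We assume that those of lower dimension are absent.

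\end{document}
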